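# Sparsest navigable graphs in sorting time, and the exact approximation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\alpha\ge1$ and every distance function on $n$ points, we construct an $\alpha$-navigable graph with at most $(1+\varepsilon)(1+\ln(n^2/\mathrm{OPT}))\,\mathrm{OPT}$ edges in $O_\varepsilon(n^2\log n)$ time. There is no resource augmentation, and the time is that of sorting the distances. The best previous bound was $O(n^2\log^2n)$. We also give a near-quadratic algorithm that uses only $O(\mathrm{OPT}\log n)$ space, and a deterministic subcubic algorithm. Finally, we show that the ratio $(1-\delta)\ln n$ is NP-hard for every fixed rational $\alpha\ge1$, even in Euclidean space.

## 1. Introduction

Let $P$ be a set of $n\ge2$ points with a symmetric distance $d\ge0$, where $d(u,v)=0$ only for $u=v$. The triangle inequality is not assumed. For $\alpha\ge1$, a *source* $s$ and a *target* $t\ne s$, put
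$$B(s,t)=\{v\in P: d(v,t)<d(s,t)/\alpha\}.$$
This set contains $t$ and does not contain $s$. A set *covers* $t$ for $s$ if it meets $B(s,t)$. A directed graph on $P$ is *$\alpha$-navigable* if the out-neighbors of every source cover all its targets.

Let $k_s$ be the least possible out-degree of $s$. The sparsest $\alpha$-navigable graph has $\mathrm{OPT}=\sum_sk_s\ge n$ edges. The linear relaxation for $s$ and its dual are
$$\kappa_s=\min_{x\ge0}\Big\{\sum_vx_v:\sum_{v\in B(s,t)}x_v\ge1\ \ \forall t\Big\}=\max_{y\ge0}\Big\{\sum_ty_t:\sum_{t:\,v\in B(s,t)}y_t\le1\ \ \forall v\Big\}.\tag{1}$$
Thus $1\le\kappa_s\le k_s<n$.

### Previous results

Here $\omega<2.372$ is the matrix multiplication exponent and $\Delta$ is the aspect ratio.

| Reference | Ratio | Time |
|---|---|---|
| Greedy (deterministic) [1, 2] | $1+\ln n$ | $O(n^3)$ |
| Conway et al. [1]; Khanna, Padaki, Waingarten [2] | $O(\log n)$ | $\tilde O(n\cdot\mathrm{OPT})$ |
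| Conway et al. [1] | $O(\log n)$ | $\tilde O(n^{2.5})$ |
| Conway et al. [3] | $O(\log n)$, against the optimum for $(1+\varepsilon)\alpha$ | $\tilde O(n^\omega\log\Delta/\varepsilon)$ |
| Chen and Zhang [4] | $O(\log n)$ | $O(n^2\log^2n)$ |

The state of the art is [4], which supersedes the main theorem of [3]. It also outlines a refinement with ratio $(1+\varepsilon)(1+\ln n)$ in $O_\varepsilon(n^2\log^2n)$ time. Both [3] and [4] store all $n$ sorted distance lists, which takes $\Theta(n^2)$ space.

Any $o(n)$-approximation needs $\Omega(n^2)$ distance queries [2]. The ratio $c\ln n$ is NP-hard for some $c>0$ [1, 2, 5]. The best explicit constant we know of is $1/3$, stated in [1] for $\alpha=1$.

### New results

Distance evaluations, real arithmetic and random numbers have unit cost. Space is counted in words and excludes the read-only input. "With high probability" (whp) means with probability $1-O(1/n)$.

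**Theorem 1 (time).** For every $\alpha\ge1$ and $\varepsilon\in(0,1]$, a Las Vegas algorithm computes the following in $O(\varepsilon^{-3}\log(2/\varepsilon)\,n^2\log n)$ time whp.

- **(a)** For every $s$, feasible primal and dual solutions of (1) whose values are within a factor $1+\varepsilon$.
- **(b)** An $\alpha$-navigable graph in which every $s$ has out-degree at most $(1+\varepsilon)\kappa_s(1+\ln(n/\kappa_s))$. It has at most $(1+\varepsilon)(1+\ln(n^2/\mathrm{OPT}))\,\mathrm{OPT}$ edges.
- **(c)** Given a bound $D$ on the VC dimension of the balls of $(P,d)$, an $\alpha$-navigable graph with out-degrees $O(Dk_s\log(2k_s))$.

This improves on [4] in both time and ratio. The ratio in (b) is constant when $\mathrm{OPT}=\Omega(n^2)$, and the ratio in (c) does not involve $n$. The programs solved in (a) can have $\Theta(n^3)$ nonzero entries in total.

**Theorem 2 (space).** For every $\alpha\ge1$ and fixed $\varepsilon>0$, a randomized algorithm whp outputs an $\alpha$-navigable graph with out-degrees at most $(1+\varepsilon)(1+\ln n)k_s$, using $O(n^2\log^2n)$ time and $O(\mathrm{OPT}\log n)$ space.

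This keeps the time and ratio of [4], and the space is within $O(\log n)$ of the size of any valid output. For example, if $\alpha=1$ and distances are distinct, then $\mathrm{OPT}=O(n^{3/2})$ [1], so the space is always $\tilde O(n^{3/2})$.

**Theorem 3 (determinism).** The degree bound of Theorem 2 can be achieved deterministically in $\tilde O(n^{(3+\omega)/2})=O(n^{2.686})$ time.

**Theorem 4 (hardness).** Fix a rational $\alpha\ge1$ and $\delta\in(0,1)$. It is NP-hard to find an $\alpha$-navigable graph with at most $(1-\delta)\ln n\cdot\mathrm{OPT}$ edges, even for rational points in Euclidean space of unrestricted dimension.

So the approximation threshold is exactly $\ln n$, and all three algorithms attain it up to $1+\varepsilon$. They are separate algorithms, and we do not obtain their resource bounds simultaneously. A factor $\log n$ remains between Theorem 1 and the query lower bound.

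The algorithms use only one structural fact. Call $P$ sorted by distance to $t$, with ties broken by index, the *order of $t$*. Then $B(s,t)$ is a nonempty prefix of this order, and it grows with $d(s,t)$. Theorems 1–3 therefore also hold for $\tau$-monotonic graphs, where $B(s,t)=\{t\}\cup\{v:d(v,t)<d(s,t)-\tau\}$.

**Conventions.** For a nonnegative vector or multiset $x$, we write $|x|$ for its total mass and $x(B)$ for its mass in $B$. Self-loops cover nothing and are deleted from the output. Several subroutines repeat *attempts*, each of which succeeds with conditional probability at least $1/2$. By a Chernoff bound, $r\ge\ln n$ successes take $O(r)$ attempts whp.

## 2. Counting with shared points

Checking which constraints a given graph satisfies is conditionally hard [3]. It becomes easy if we may first add a few edges. Chen and Zhang [4] exploit this using Thorup–Zwick centers [6]. We instead sample the added points from the edges being checked. This avoids logarithmic overhead and needs no estimate of $k_s$.

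**Lemma 5.** Let $\beta\in(0,1]$, and let each source $s$ have a multiset $X_s$ of at most $n/\beta$ points. Given the orders of the targets, an attempt taking $O(n^2/\beta)$ time does the following with probability at least $1/2$, and otherwise reports failure.

- It finds sets $H_s$ with $|H_s|\le\beta|X_s|$.
- For every pair $s\ne t$, it reports whether $H_s$ covers $t$ for $s$. If not, it also reports $X_s(B(s,t))$.

The reports are produced one target at a time, using only the order of the current target and $O(n\log n+\sum_s|X_s|)$ space.

*Proof.* Put $s$ in class $S_j$, where $j\ge0$ is largest with $2(2^j-1)\le\beta|X_s|$. Then $2^j\le n$ and $|X_s|<2^{j+2}/\beta$. Let $E_j$ be the multiset of pairs $(s,v)$ with $s\in S_j$ and $v\in X_s$, stored in lists indexed by $v$.

For each nonempty class, form $H^j$ from $2^j-1$ uniform points of $P$, together with the endpoints $v$ of $2^j-1$ uniform members of $E_j$. All draws are independent. Set $H_s=H^j$ for $s\in S_j$, so that $|H_s|\le\beta|X_s|$.

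For a target $t$ and a class $j$, walk along the order of $t$ up to the first point $h\in H^j$. Let $V$ be the set of points before $h$. If $H^j$ is empty, let $V=P$. For each $v\in V$ and each $(s,v)\in E_j$ with $s\ne t$, increment a counter for $s$ if $v\in B(s,t)$.

Since $B(s,t)$ is a prefix, $H^j$ covers $t$ exactly when $h$ exists and lies in $B(s,t)$. Otherwise $B(s,t)\subseteq V$, and the counter equals $X_s(B(s,t))$.

If we draw $r$ uniform samples from a list of length $M$, the expected number of items before the earliest sampled position is
$$\sum_{i=1}^M(1-i/M)^r\le M/(r+1).$$
Apply this to the order of $t$, and to $E_j$ ordered by the position of $v$ in that order. We get $\mathbb E|V|\le n/2^j$, and the expected number of pairs examined is at most $|E_j|/2^j\le4|S_j|/\beta$.

Summing over $j$ gives expected time $O(n/\beta)$ per target. Setup takes $O(n\log n+\sum_s|X_s|)$ time. Abort at twice the bound on the total expected time, and apply Markov's inequality. ∎

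## 3. Solving all the linear programs: Theorem 1(a)

We build on the coupled primal–dual multiplicative weights method of Koufogiannakis and Young [7], which extends an idea of Grigoriadis and Khachiyan [8]. That method keeps weights on both points and constraints. Keeping the constraint weights current would be too slow here.

Instead, we sample from outdated constraint weights and correct by rejection. We refresh the weights for all sources at once, only $O_\varepsilon(\log n)$ times, using Lemma 5. The shared points enter the solution with small fractional weight.

### The algorithm

First compute all orders in $O(n^2\log n)$ time. Set
$$\eta=\frac1{\lceil20/\varepsilon\rceil},\qquad N=\Big\lceil\frac{\ln n}{\eta^2}\Big\rceil,\qquad Q=\frac n\eta,\qquad R=\lceil160\eta N\rceil,\qquad \Gamma=\Big\lceil\frac1\eta\ln\frac{3R}{\ln n}\Big\rceil.$$
Put $\beta=\eta/\Gamma$ and $\rho=(1-\eta)^\Gamma$. Then $\rho\le\ln n/(3R)\le1/4$.

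For integers $c\ge0$, let $f(c)=(1-\eta)^c$ if $c<N$, and let $f(c)=0$ otherwise. Always $f(c+1)\le(1-\eta)f(c)$.

We describe the state of one source $s$ and write $B_t=B(s,t)$. The source holds integer vectors $(x_v)$, $(y_t)$ and $(c_t)$, all initially zero. It also holds a multiset $X$, which is empty at the start of each round. Define
$$\ell_v=\sum_{t:\,v\in B_t}y_t,\qquad w_v=(1+\eta)^{\ell_v},\qquad z_t=f(c_t+X(B_t)),$$
$$W=\sum_vw_v,\qquad Z=\sum_tz_t,\qquad F=\sum_tz_t|B_t|.$$
The algorithm maintains $\ell$, $w$ and $W$, but does not maintain $z$ during a round. A bar denotes the value at the start of the current round. The source is *finished* when $c_t\ge N$ for all $t$.

Run $R$ rounds, each consisting of two steps.

**Local step.** Each unfinished source repeats the following *trial*.

1. Draw $t$ with probability $\bar z_t/\bar Z$. Scan $B_t$ to compute $z_t$. The *cost* of the trial is $|B_t|$.
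2. With probability $z_t/\bar z_t$, *accept* the trial. In that case draw $v$ independently with probability $w_v/W$, add $v$ to $X$, and then increment $y_t$.

The source stops as soon as the total cost in this round reaches $Q$, or $W\ge2\bar W$.

**Global step.** Apply Lemma 5 to the multisets $X$ of all sources. This is allowed because $|X|\le Q\le n/\beta$. A source that receives the set $H$ adds $X+\Gamma\mathbf 1_H$ to $x$. It increases $c_t$ by $\Gamma$ if $H$ covers $t$, and by $X(B_t)$ otherwise. It then empties $X$.

### Analysis

Since $\Gamma|H|\le\eta|X|$, after every round
$$x(B_t)\ge c_t\quad\text{for all }t,\qquad |x|\le(1+\eta)|y|.\tag2$$
Let "end" denote values after the local step and "new" values after the global step. For every possible $H$,
$$z_t^{\rm new}\le\bar z_t,\qquad z_t^{\rm new}\le z_t^{\rm end}+\rho\bar z_t,\qquad W^{\rm new}=W^{\rm end}\le2(1+\eta)\bar W\le3\bar W.\tag3$$

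**Lemma 6.** Fix a source. With probability at least $1-n^{-3}$, throughout the $R$ rounds,
$$\ln W\le(1+9\eta)\eta N\qquad\text{and}\qquad\max_v\ell_v\le(1+11\eta)N.$$

*Proof.* A rejected trial changes neither $W$ nor $Z$. Conditioned on acceptance, $t$ and $v$ are independent, with distributions $z/Z$ and $w/W$. The updated value $W'$ depends only on $t$, and $Z'$ depends only on $v$. With
$$\mu=\frac1{WZ}\sum_t\sum_{v\in B_t}z_tw_v,$$
we have $\mathbb EW'=(1+\eta\mu)W$ and $\mathbb EZ'\le(1-\eta\mu)Z$. Hence $\mathbb E[W'Z']\le WZ$.

A round has at most $Q$ trials. So, conditioned on all earlier rounds, $\mathbb E[W^{\rm end}Z^{\rm end}]\le\bar W\bar Z$. By (3),
$$\mathbb E[W^{\rm new}Z^{\rm new}]\le(1+3\rho)\bar W\bar Z.$$
Thus the value of $WZ$ after $r$ rounds, divided by $(1+3\rho)^r$, is a nonnegative supermartingale. It starts below $n^2$. By the maximal inequality, with probability at least $1-n^{-3}$ every round starts with
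$$\bar W\bar Z\le n^5(1+3\rho)^R\le n^6.$$

The value $W$ changes only in rounds that the source starts unfinished. In such a round $\bar Z\ge(1-\eta)^N$, so (3) gives $W\le3n^6(1-\eta)^{-N}$. Therefore
$$\ln W\le8\ln n+(\eta+\eta^2)N\le(1+9\eta)\eta N.$$
Finally, $\ell_v\le\ln W/\ln(1+\eta)\le(1+\eta)(1+9\eta)N\le(1+11\eta)N$. ∎

It remains to show that rejected trials cannot waste too many rounds. Call a round *productive* for a source if at least one of the following holds:

- (i) $W^{\rm end}\ge2\bar W$;
- (ii) the accepted trials have total cost at least $Q/4$;
- (iii) $F^{\rm new}\le\frac34\bar F$.

Rounds after the source finishes satisfy (iii), since then $F=0$.

**Lemma 7.** Conditioned on all earlier rounds, a round is productive with probability at least $1/5$.

*Proof.* Assume the source is unfinished. Consider the trials of the round that start with $F\ge\bar F/2$. Let $C$ be their total cost, and let $A$ be the total cost of the accepted ones among them.

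Given its past, such a trial adds $\bar F/\bar Z$ to $C$ in expectation. It adds $F/\bar Z\ge\bar F/(2\bar Z)$ to $A$ in expectation. Hence $\mathbb E[2A-C]\ge0$. Always $2A-C\le C\le Q+n\le2Q$.

Suppose the round is not productive. By (3) and the failure of (iii),
$$F^{\rm end}\ge F^{\rm new}-\rho\bar F>\bar F/2.$$
Since $F$ does not increase during the local step, every trial was counted. The failure of (i) now gives $C\ge Q$, and the failure of (ii) gives $A<Q/4$. So $2A-C<-Q/2$.

If $p$ is the probability of a productive round, it follows that $2Qp-(1-p)Q/2\ge0$. That is, $p\ge1/5$. ∎

**Termination.** On the event of Lemma 6, count the productive rounds that the source starts unfinished.

- At most $\log_2W\le3\eta N$ of them satisfy (i).
- The total cost of all accepted trials is $\sum_ty_t|B_t|=\sum_v\ell_v\le2nN$. So at most $8\eta N$ satisfy (ii).
- The value $\bar F$ starts below $n^2$, never increases, and is at least $(1-\eta)^N$ while the source is unfinished. So at most $1+(1+3\eta)\eta N/\ln(4/3)\le5\eta N$ satisfy (iii).

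The total is at most $16\eta N$. By Lemma 7, the number of productive rounds stochastically dominates a binomial variable with mean $R/5\ge32\eta N$. It therefore exceeds $16\eta N$ except with probability $e^{-4\eta N}\le n^{-80}$.

By a union bound, with probability at least $1-2n^{-2}$ every source finishes and satisfies $\max_v\ell_v\le(1+11\eta)N$. The algorithm checks this and restarts otherwise.

When the check passes, $x/N$ and $y/((1+11\eta)N)$ are feasible for (1). By (2), the ratio of their values is at most $(1+\eta)(1+11\eta)\le1+\varepsilon$.

**Running time.** A local step takes $O(n+Q)$ time, plus at most $2Q$ draws from $\bar z$ and $w$. During the step, each of these is a nondecreasing vector $a$ with at most $n$ entries, whose total stays between its initial value $T$ and $3T$.

To sample from $a$, keep $\lceil na_i/T\rceil$ tickets for item $i$ in an append-only array. There are at most $4n$ tickets. An attempt picks a uniform ticket and returns its owner $i$ with probability $(na_i/T)/\lceil na_i/T\rceil$. It takes $O(1)$ time and, on success, has the correct distribution. It succeeds with probability at least
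$$\frac{n|a|/T}{n|a|/T+n}\ge\frac12.$$

Whp the local steps take $O(RnQ)$ time in total, and the global steps take
$$O(Rn^2/\beta)=O(\eta^{-3}\log(1/\eta)\,n^2\log n).$$
This proves Theorem 1(a). ∎

## 4. Rounding: Theorem 1(b) and (c)

The rounding schemes are standard. Lemma 5 lets us check and repair them quickly.

Let $x$ be the primal solution for $s$ from part (a). If $|x|>n$, replace $x$ by the all-ones vector. Then $a=|x|$ satisfies $\kappa_s\le a\le\min\{n,(1+\varepsilon)\kappa_s\}$.

**Part (b).** Put $\psi(a)=a(1+\ln(n/a))$. Include each $v$ in $X_s$ independently with probability $\min\{1,x_v\ln(n/a)\}$. Each target is left uncovered with probability at most $a/n$. If $M_s$ is the number of uncovered targets, then $\mathbb E[|X_s|+M_s]\le\psi(a)$.

Apply Lemma 5 with $\beta=\varepsilon$. Let $Y_s$ consist of $X_s$, $H_s$, and the targets covered by neither. Then $Y_s$ covers every target, and $|Y_s|\le(1+\varepsilon)(|X_s|+M_s)$. By Markov's inequality, with probability at least $\varepsilon/2$,
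$$|Y_s|\le(1+\varepsilon)^2\psi(a)\le(1+\varepsilon)^3\psi(\kappa_s).$$

Repeat for all sources together until each has met the first inequality once, and keep that set. Whp this takes $O(\varepsilon^{-1}\log n)$ repetitions and $O(\varepsilon^{-2}n^2\log n)$ time. Replacing $\varepsilon$ by $\varepsilon/7$ gives the degree bound. Since $\psi$ is increasing and concave on $(0,n]$, we have $\sum_s\psi(\kappa_s)\le n\psi(\mathrm{OPT}/n)$, which gives the edge bound.

**Part (c).** We follow Even, Rawitz and Shahar [9]. The ε-net theorem [10] says that, for a set family of VC dimension at most $D$, a sample of $O(Da\log(2a))$ independent points from any distribution meets every set of measure at least $1/a$, with probability at least $1/2$.

Draw $X_s$ in this way from $x/a$. If the sample size exceeds $n$, take $X_s=P$ instead. Every $B(s,t)$ has measure at least $1/a$. Lemma 5 with $\beta=1$ tests whether $X_s\cup H_s$ covers all targets. Whp every source passes within $O(\log n)$ repetitions. ∎

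## 5. Small space: Theorem 2

Like [1, 3, 4, 11], we use random pivots and samples of uncovered targets. We select points with a threshold rule, as in streaming coverage algorithms [12].

The new point is to alternate two kinds of pass, one over targets and one over candidate neighbors, with each pass serving all sources at once. Neither the sorted orders nor the sets of uncovered targets are stored.

### The algorithm

Assume $\varepsilon\le1/2$. Put $R=\lceil10\varepsilon^{-1}\ln n\rceil$ and $\beta=\varepsilon/R$. Each source has a set $Y_s$, initially empty, and a guess $K_s$, initially 1. It also has a sequence of independent uniform *pivots* from $P$, generated as needed. Run at most $R$ of the following phases.

1. Extend $Y_s$ to contain the first $\lfloor\varepsilon K_s\ln n\rfloor$ pivots of $s$.
2. Apply Lemma 5 to the sets $Y_s$, and add $H_s$ to $Y_s$. Let $U_s$ be the set of targets still uncovered. If every $U_s$ is empty, output the sets $Y_s$. Otherwise, each source with $U_s\ne\emptyset$ performs steps 3–5.
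3. Draw $m_s=\lceil12\varepsilon^{-2}K_s\ln n\rceil$ independent uniform samples from $U_s$. Samples are counted with multiplicity.
4. Start with $X=\emptyset$ and go once through $v\in P$. Add $v$ to $X$ if it covers at least $m_s/K_s$ samples not yet covered by $X$.
5. If $X$ covers at least $\varepsilon m_s$ samples, add $X$ to $Y_s$ and call the phase a *success* for $s$. Otherwise multiply $K_s$ by $1+\varepsilon$.

### Analysis

If a phase is not a success, more than $(1-\varepsilon)m_s$ samples remain uncovered. Each point covers fewer than $m_s/K_s$ of them. Giving each of them weight $K_s/m_s$ yields a feasible dual solution, so $\kappa_s>(1-\varepsilon)K_s$. Hence at all times
$$K_s\le K_s^*:=\frac{1+\varepsilon}{1-\varepsilon}\,\kappa_s\le3n.$$

Whp the following two properties hold for all sources and phases.

**(E1)** *Every $t\in U_s$ has $|B(s,t)|\le10n/(\varepsilon K_s)$.*

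Fix $s$ and $t$. Take the least power $K$ of $1+\varepsilon$, with $K\ge1$, for which $|B(s,t)|>10n/(\varepsilon K)$. Then $\varepsilon K>10$, so guess $K$ uses at least $\frac12\varepsilon K\ln n$ pivots. They all miss $B(s,t)$ with probability at most $n^{-5}$. Take a union bound over the pairs.

**(E2)** *In a success, $X$ covers at least a $(1-\varepsilon)\phi$ fraction of $U_s$, where $\phi=\max\{\varepsilon,|X|/K_s\}$.*

In a success, $X$ covers at least $\phi m_s$ samples. Fix a set of size $j\ge1$ that covers less than a $(1-\varepsilon)\phi$ fraction of $U_s$, with $\phi=\max\{\varepsilon,j/K_s\}$. By a Chernoff bound, it covers at least $\phi m_s$ samples with probability at most $e^{-\varepsilon^2\phi m_s/2}\le n^{-6j}$. Summing over all such sets gives at most $2n^{-5}$ per source and phase.

*Number of phases.* By (E2), every success except the last lowers $\ln|U_s|$ by at least $(1-\varepsilon)\phi$ and leaves $U_s$ nonempty. So there are at most $1+2\varepsilon^{-1}\ln n$ successes. The guess is raised at most $2\varepsilon^{-1}\ln(3n)$ times. Therefore the algorithm produces its output within $R$ phases.

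*Degrees.* For the same reason, the successes other than the last add at most $K_s^*\ln n/(1-\varepsilon)$ points. The last adds at most $K_s^*$. The pivots add at most $\varepsilon K_s^*\ln n$. Step 2 inflates the total by a factor of at most $(1+\beta)^R\le e^\varepsilon$. Hence
$$|Y_s|\le(1+O(\varepsilon))(1+\ln n)\kappa_s,$$
and we rescale $\varepsilon$.

### Implementation

*Steps 2 and 3.* Recompute the order of $t$ whenever Lemma 5 reaches $t$, and discard it afterwards. In the successful attempt, only count $|U_s|$. Then draw $m_s$ ranks in $\{1,\dots,|U_s|\}$, and bucket-sort them using one shared scratch array. Repeat the pass with the same input and the same sets $H_s$ to collect the targets with those ranks. Each attempt or pass takes $O(n^2\log n+n^2/\beta)=O(n^2\log n)$ time.

*Step 4.* For each $t$, list the distinct sources that sampled it, in decreasing order of $d(s,t)$. Each entry carries a multiplicity and a "covered" flag. For a given $v$, the entries with $v\in B(s,t)$ form a prefix of the list.

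To process $v$, scan these prefixes for all $t$ and add up the gain of each source. Then scan them again to set the flags of the sources that take $v$. By (E1), sorting the lists and making the whole pass takes time
$$O\Big(n^2\log n+\sum_sm_s\cdot\frac n{\varepsilon K_s}\Big)=O(n^2\log n).$$

The total time is $O(n^2\log^2n)$ whp. The space is
$$O\Big(n\log n+\sum_s(|Y_s|+m_s)\Big)=O(\mathrm{OPT}\log n).$$
This proves Theorem 2. ∎

## 6. A deterministic algorithm: Theorem 3

Recall that greedy set cover on at most $n$ elements runs in linear time, and uses at most $1+\ln n$ times the fractional optimum [13]. We simulate it for all sources at once, using the blocking idea from Matoušek's dominance algorithm [14].

For each power of two $K\le n$, put
$$L=\min\{n,\lceil n(1+\ln n)/(\varepsilon K)\rceil\}.$$
If $L<n$, use greedy to find a set $H$ that meets the length-$L$ prefix of every order. Weight $1/L$ on each point is a fractional solution, so $|H|\le\varepsilon K$. If $L=n$, take $H=\emptyset$. In both cases, every target not covered by $H$ has $|B(s,t)|<L$.

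For every source, run up to $2K$ greedy steps on the targets not covered by $H$. The source keeps $H$ and its greedy points for the first $K$ at which it finishes. It certainly finishes at the largest $K$.

Greedy never needs more than $G=(1+\ln n)k_s$ steps. The chosen $K$ satisfies $K\le G$, because either $K=1$ or the previous run needed more than $K$ steps. So the out-degree is at most $(1+\varepsilon)G$.

Let $\lambda=\lceil n^{(\omega-1)/2}\rceil$. If $L\le\lambda$, explicit greedy takes $O(n^2\lambda)$ time in total.

Otherwise, split each remaining $B(s,t)$ into a head of length $q(s,t)\lambda$, with $q(s,t)$ an integer, and a tail of length less than $\lambda$. The gain of $v$ for $s$ is the number of uncovered targets whose head or tail contains $v$.

Maintain the tail counts explicitly. Each tail is added once and removed at most once, so this costs $O(n^2\lambda)$ in total.

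In each step, recompute the head counts as the matrix $\sum_{1\le q\le L/\lambda}A_qC_q$. Here $A_q[s,t]=1$ if $t$ is uncovered for $s$ and $q(s,t)=q$. Also $C_q[t,v]=1$ if $v$ is among the first $q\lambda$ points in the order of $t$. All other entries are zero.

One step for all sources then costs $O(n^\omega L/\lambda)$. This includes the $O(n^2)$ time to select maxima and update the uncovered sets. Since $KL=\tilde O(n)$, the total time is
$$\tilde O(n^2\lambda+n^{1+\omega}/\lambda)=\tilde O(n^{(3+\omega)/2}).$$
This proves Theorem 3. ∎

## 7. The threshold is ln n: Theorem 4

To preserve the constant in front of $\ln n$, the reduction must have nearly linear size. The auxiliary points must also need few edges of their own. We place the points in tiny, almost one-dimensional clusters, and encode the set system in a still smaller perturbation.

**Lemma 8.** Take a Set Cover instance with $u$ elements, sets $S_1,\dots,S_m$ and optimum $k\ge1$, and take integers $g,h\ge1$. In time polynomial in $n=h+m+gu$, one can construct $n$ rational Euclidean points, of which $h$ are called *clients*, such that:

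1. $\mathrm{OPT}\le hk+(m+gu)(g+1)+O(\alpha n\log n)$.
2. In any $\alpha$-navigable graph, a client of out-degree less than $g$ yields a set cover of size at most its out-degree.

*Proof.* Take coordinate unit vectors $a_0,\dots,a_g,b_1,\dots,b_m$, and three further disjoint coordinate planes. For $1\le i\le n$, let $\varphi_r(i)$ be the unit vector $\big(\frac{1-x^2}{1+x^2},\frac{2x}{1+x^2}\big)$ in plane $r$, where $x=i/n$. The chord between parameters $x$ and $x'$ has length $2|x-x'|/\sqrt{(1+x^2)(1+x'^2)}$. Hence
$$|i-i'|/n\le\|\varphi_r(i)-\varphi_r(i')\|\le2|i-i'|/n.$$

Put $\theta=1/(10\alpha)$ and $\zeta=\theta/(2n^2)$. Let $\sigma_{ie}=1$ if $e\in S_i$, and $\sigma_{ie}=-1$ otherwise. With $\lambda\ge1/2$ chosen below, the points are
$$\begin{aligned}
s_l&=-\lambda a_0+\theta\varphi_1(l)&&(1\le l\le h),\\
v_i&=\tfrac12a_0+\theta\varphi_2(i)+\zeta b_i&&(1\le i\le m),\\
t_{j,e}&=a_j+\theta\varphi_3(e)+\zeta\textstyle\sum_i\sigma_{ie}b_i&&(1\le j\le g,\ 1\le e\le u).
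\end{aligned}$$
They form $g+2$ *clusters*: the clients $s_l$, the points $v_i$, and one element cluster for each $j$.

Put $A=\frac54+2\theta^2+(m+1)\zeta^2$. Then
$$\|v_i-t_{j,e}\|^2=A-2\zeta^2\sigma_{ie},\qquad\|s_l-t_{j,e}\|^2=\Lambda:=\lambda^2+1+2\theta^2+m\zeta^2.$$
At $\lambda=1/2$ we have $\Lambda<\alpha^2A$. So binary search finds a rational $\lambda\ge1/2$ with $O(\log n)$ bits such that $|\Lambda/\alpha^2-A|<\zeta^2$.

It follows that $B(s_l,t_{j,e})$ contains $v_i$ exactly when $e\in S_i$. It contains no client, because all clients are equally far from $t_{j,e}$. It contains no point of another element cluster, because those lie at squared distance at least $2>A+\zeta^2$.

A client of out-degree less than $g$ has no neighbor in some element cluster. Its neighbors among the $v_i$ must then form a set cover. This proves item 2.

For item 1, note that points in different clusters are at distance at least 1. Since $2\zeta\sqrt m\le\theta/n$, points with indices $i$ and $i'$ in the same cluster are at distance between $\theta|i-i'|/n$ and $3\theta|i-i'|/n$. In particular, clusters have diameter less than $1/\alpha$. So one edge into another cluster covers all of that cluster.

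Inside a cluster, put $\xi=1/(3\alpha)$ and link index $i$ to every existing index $i\pm\lceil(1+\xi)^p\rceil$ with $p\ge0$. This uses $O(\alpha\log n)$ edges per point. For a target at index gap $J\ge1$, choose $p$ with $(1+\xi)^p\le J<(1+\xi)^{p+1}$. The corresponding neighbor is at gap less than $\xi J$ from the target. Its distance to the target is thus less than $3\theta\xi J/n=\theta J/(\alpha n)$, so it covers the target.

Finally, link each client to the $k$ points $v_i$ of an optimal cover. This covers every point outside the client cluster. Link each non-client to one point in each of the other $g+1$ clusters. The result is $\alpha$-navigable and has the size claimed in item 1. ∎

*Proof of Theorem 4.* Dinur and Steurer [15, Corollary 1.5], building on Feige and Moshkovitz, prove that for every $\gamma>0$ it is NP-hard to approximate Set Cover within $(1-\gamma)\ln M$, where $M$ is the size of the instance. In particular, this holds when $M$ is the number of elements plus the number of sets.

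Suppose a polynomial-time algorithm achieves ratio $(1-\delta)\ln n$ for all large $n$. Put $\gamma=\delta/8$. Take a Set Cover instance with $M$ elements and sets in total, and optimum $k$.

*Case $k>M^\gamma$.* Greedy leaves at most $k$ elements after $\lceil k\ln(M/k)\rceil$ steps. So it uses at most $(2+(1-\gamma)\ln M)k$ sets.

*Case $k\le M^\gamma$.* Put $c=\lceil M^\gamma\rceil$. The disjoint union of $c$ copies of the instance has optimum $ck\le c^2$, and has $u+m=cM$. Apply Lemma 8 to it with $g=c^3$ and $h=c^7M$.

Then $m+gu\le c^4M$, so $n\le2h$ and $(m+gu)(g+1)\le2h$. Hence
$$\mathrm{OPT}\le h\,(ck+O(\log M))=(1+o(1))\,hck,\qquad\ln n\le(1+7\gamma+o(1))\ln M.$$
In the graph returned by the algorithm, some client has out-degree at most
$$(1-\delta)(1+7\gamma+o(1))\,ck\ln M\le(1-\gamma+o(1))\,ck\ln M.$$
For large $M$ this is less than $g$. Lemma 8 gives a cover of the union of at most this size. So one of the $c$ copies is covered by at most $(1-\gamma+o(1))k\ln M$ sets.

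Run both procedures and return the smaller valid cover found. For large $M$, this approximates Set Cover within $(1-\gamma/2)\ln M$, which is NP-hard. ∎
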